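\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\s}{\mathcal{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[James's Conjecture in weight at most 4]{A short proof of James's Conjecture for blocks of $q$-Schur algebras of weight at most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Low proved that blocks of $q$-Schur algebras of weights 3 and 4 have trivial adjustment matrix in characteristic at least 5, starting from Fayers's theorems for Iwahori--Hecke algebras. From the same starting point we give a short proof, which treats all $e$-cores at once and requires no decomposition number to be calculated.
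\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
For a partition $\la=(\la_1,\la_2,\dots)$, we write $|\la|$ for its size, $l(\la)$ for its number of non-zero parts and $\la'$ for its conjugate. Given $e\ge2$, we say that $\la$ is \emph{$e$-singular} if some non-zero part occurs at least $e$ times, and \emph{$e$-regular} if not.

Fix a field $\F$ of characteristic $p>0$, which we may take to be algebraically closed, and a root of unity $q\in\F$. Let $e\ge2$ be minimal with $1+q+\dots+q^{e-1}=0$. The \emph{$q$-Schur algebra} $\s_n=\s_q(n,n)$ has a Weyl module $W^\la$, with simple head $L^\la$, for every partition $\la$ of $n$. We label these as in~\cite{low}, so that $W^\la$ has highest weight $\la'$. The \emph{Iwahori--Hecke algebra} $\h_n$ of the symmetric group has Specht modules $S^\la$ and, for $e$-regular $\mu$, simple modules $D^\mu$. The Schur functor gives
\begin{equation}\label{schur functor}
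[W^\la:L^\mu]=[S^\la:D^\mu]\qquad\text{whenever $\mu$ is $e$-regular}
\end{equation}
(see~\cite[Theorem 4.18]{mathas}). The columns of the decomposition matrix of $\s_n$ with $e$-singular labels have no counterpart for $\h_n$.

James's Conjecture~\cite{james} predicts that a block of weight $w<p$ has the same decomposition numbers as the corresponding block over $\C$ at a primitive $e$th root of unity. Williamson~\cite{williamson} disproved it in general, and Speyer~\cite{speyer} has found a counterexample of weight~6. For $\h_n$ it is true in weights up to~4, by Richards~\cite{richards} and Fayers~\cite{fayers3,fayers4}. For $\s_n$, Schroll and Tan~\cite{st} settled weight~2, and Low~\cite{low} settled weights 3 and~4.

The purpose of this paper is to simplify the proof of Low's theorem. Like Low, we quote the result for $\h_n$, so that the problem lies in the $e$-singular columns. His treatment of these goes through several families of $e$-cores. It relies on the theory of Rouquier blocks, on computations of $v$-decomposition numbers combined with runner removal, and on tables of Jantzen--Schaper coefficients. We need none of these, nor the weight~2 case for $\s_n$.

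We use instead Steinberg's tensor product theorem. It shows that an off-diagonal entry of the adjustment matrix, in a counterexample of least weight, lies in a row labelled by an $e$-regular partition~$\la$. The column label is $e$-singular, and this forces $\la$ to have more than $e$ rows beyond those of its core. In small weight these two conditions are nearly incompatible, and a study of the first three gaps in the abacus display of $\la$ yields a contradiction.

The reduction rules in Lemmas~\ref{removal} and~\ref{restriction} appear in~\cite[\S\S3.2, 3.3]{low}, the second extending Fayers's method of lowerable partitions~\cite{fayers4}. We include their short proofs. The idea of inducing a counterexample to other blocks of the same weight also comes from these papers, and Low already compares numbers of rows to dispose of several of his families. There is another route from $\h_n$ to $\s_n$, which inserts an empty runner and thereby changes~$e$. Over $\C$ this is a theorem of James and Mathas~\cite{jm}; for positive characteristic see the work of Chuang and Miyachi~\cite{cm} and its description in~\cite[\S1]{qin}. Our proof of the main theorem keeps $e$ fixed and needs no comparison of this kind.

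Section~\ref{background} collects the background. In Section~\ref{adjustment} we state the main result, Theorem~\ref{main}, and establish the basic properties of a minimal counterexample. Section~\ref{three} disposes of weights up to~3 and Section~\ref{four} of weight~4.

\section{Background}\label{background}
\subsection{Partitions and abacus displays}
The positions on our abacus are all the integers. \emph{Runner $j$} consists of those congruent to $j$ modulo~$e$, increasing downwards. The display of $\la$ with \emph{charge} $r\in\mathbb{Z}$ has \emph{beads} at the positions $\la_i+r-i$ for $i\ge1$. Partitions which are being compared are given the same charge. The remaining positions $g_1<g_2<\cdots$ are the \emph{gaps}, and
\begin{equation}\label{gaps}
g_c=r+c-1-\la'_c .
\end{equation}
In particular $g_1=r-l(\la)$, and $\la$ is $e$-regular if and only if $g_{c+1}\le g_c+e$ for all~$c$.

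Sliding all beads up their runners as far as possible gives the \emph{core} $\kappa$ of~$\la$. The \emph{weight} of $\la$ is $(|\la|-|\kappa|)/e$. For a gap $g$ of $\la$, let $\wt(g)$ be the number of beads below $g$ on its runner. We call this the weight of~$g$; the weights of the gaps add up to the weight of~$\la$. As beads only move upwards in passing to the core,
\begin{equation}\label{bound}
\wt(g)\ \ge\ \#\{\text{beads of $\kappa$ among the positions } g,\ g+e,\ g+2e,\dots\}.
\end{equation}

Removing the first column of $\la$ amounts to putting a bead at $g_1$, and so lowers the weight by $\wt(g_1)$. Removing the first row amounts to deleting the last bead, and so does not raise the weight.

\subsection{Steinberg's tensor product theorem}
A subscript $\F$ or $\C$ indicates the ground field, the parameter over $\C$ being a primitive $e$th root of unity. Statements without a subscript hold over both fields. We write $[M]$ for the formal character of a module~$M$, regarded as a symmetric function in $X_1,X_2,\dots$. Thus $[W^\la]$ is the Schur function $s_{\la'}$ over either field.

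By deleting $e$ equal non-zero parts from $\la$ as often as possible, we obtain an $e$-regular partition $\rho$ and a partition $\nu$ with
\begin{equation}\label{decomposition}
\la'=\rho'+e\nu .
\end{equation}
Here $\nu\ne\varnothing$ if and only if $\la$ is $e$-singular. Corresponding parts of $\la'$ and $\rho'$ are congruent modulo~$e$. Hence $\rho$ has the same core as~$\la$, and its weight is smaller by~$|\nu|$.

\begin{thrm}[\cite{dd}, {\cite[\S3.2(5)]{donkin}}]\label{steinberg}
With the notation of \eqref{decomposition},
\[
[L^\la]=[L^\rho]\cdot\chi_\nu(X_1^e,X_2^e,\dots),
\]
where $\chi_\nu$ is the character of the simple module of highest weight $\nu$ for the classical general linear group over the ground field.
\end{thrm}

If the characteristic is zero or exceeds $|\nu|$, then the classical Schur algebra of degree $|\nu|$ is semisimple, so $\chi_\nu=s_\nu$.

\subsection{The modular branching rules}
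Read down runner $j$ of the display of~$\la$. Record a sign $-$ at each bead $t$ for which $t-1$ is a gap, and a sign $+$ at each gap $t$ for which $t-1$ is a bead. Then cancel adjacent pairs $-+$ until none is left. The surviving signs $-$ mark the \emph{normal beads} and the surviving signs $+$ mark the \emph{conormal gaps}. Let $\epsilon_j(\la)$ and $\varphi_j(\la)$ be their respective numbers. The conormal gaps lie above the normal beads, so
\begin{equation}\label{conormal}
\wt(g)\ge\epsilon_j(\la)\qquad\text{for every conormal gap $g$ on runner $j$.}
\end{equation}
Sliding a bead along its runner does not change the difference between the numbers of signs $-$ and~$+$. Therefore, if $\kappa$ is the core of~$\la$,
\begin{equation}\label{difference}
\epsilon_j(\la)-\varphi_j(\la)=\epsilon_j(\kappa)-\varphi_j(\kappa).
\end{equation}

For $k=\epsilon_j(\la)$, let $\tilde E_j^k\la$ be the partition obtained by moving every normal bead $t$ on runner $j$ to $t-1$. Let $E_j$ be the linear operator on symmetric functions with $E_j[W^\la]=\sum_\sigma[W^\sigma]$, where $\sigma$ runs over the partitions obtained from $\la$ by moving one bead $t$ on runner $j$ to a gap $t-1$. This operator describes $j$-restriction, and it is the same over $\F$ and over~$\C$.

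\begin{thrm}[Brundan~\cite{brundan}; see also {\cite[Proposition 5.20]{cr}}]\label{branching}
We have $E_j^k[L^\la]=0$ if $k>\epsilon_j(\la)$, and $E_j^k[L^\la]=k!\,[L^{\tilde E_j^k\la}]$ if $k=\epsilon_j(\la)$.
\end{thrm}

We need two familiar combinatorial facts (for the first, compare~\cite[\S2.5]{low}).

\begin{lem}\label{strings}
The map $\tilde E_j^k$ is a bijection from the partitions with $(\epsilon_j,\varphi_j)=(k,m)$ to those with $(\epsilon_j,\varphi_j)=(0,k+m)$. It lowers the weight by $km$.
\end{lem}
\begin{proof}
The map turns the $k$ surviving signs $-$ into signs $+$ and leaves the cancelled pairs alone. Its inverse moves a bead from $t-1$ to $t$ for each of the last $k$ conormal gaps~$t$.

Let $u$ be the first gap of the core on runner $j-1$. By \eqref{difference}, its first gap on runner $j$ is $u+1+(k-m)e$. The new core is obtained by transferring the last $k$ beads on runner $j$ to the first $k$ gaps on runner $j-1$, which adds $me-1$ to each of their positions. So the size of the core changes by $k(me-1)$ while that of the partition changes by~$-k$, and the weight drops by~$km$.
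\end{proof}

\begin{lem}\label{no normal}
If $\mu$ has no normal bead on any runner, then the multiplicity of each non-zero part of $\mu$ is divisible by~$e$.
\end{lem}
\begin{proof}
The multiplicities are the lengths of the finite maximal runs $s,s+1,\dots,t-1$ of beads. Such a run produces a $-$ at $s$ and a $+$ at~$t$. If $e$ divides $t-s$, these two signs are adjacent on one runner and cancel. Suppose that some run has length not divisible by~$e$, and take the last such run. Its two signs are on different runners, and all later signs cancel among themselves. Its first bead is therefore normal.
\end{proof}

\section{Adjustment matrices}\label{adjustment}
Let $\D$ and $\D^0$ be the matrices $([W^\la:L^\mu])$ over $\F$ and $\C$ respectively. Their diagonal entries are~1, and the $(\la,\mu)$-entry vanishes unless $\la$ and $\mu$ have the same core and $\la\trianglelefteq\mu$ in the dominance order~\cite{mathas}. The \emph{adjustment matrix} $\A=(\adj_{\la\mu})$, defined by $\D=\D^0\A$, inherits these properties. Its entries are non-negative integers~\cite[Theorem 6.35]{mathas}, and
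\begin{equation}\label{adj}
[L^\la_\C]=\sum_\mu\adj_{\la\mu}[L^\mu_\F].
\end{equation}

\begin{definition}
A pair $(\la,\mu)$ is \emph{bad} if $\la\ne\mu$ and $\adj_{\la\mu}\ne0$. The size, core and weight of a bad pair are those shared by $\la$ and~$\mu$.
\end{definition}

\subsection{James's Conjecture}
For Iwahori--Hecke algebras the following is known; weights 0 and 1 are classical.

\begin{thrm}[\cite{richards}, {\cite[Theorem 4.1]{fayers3}}, {\cite[Theorem 2.6]{fayers4}}]\label{hecke}
If $\la$ and $\mu$ lie in a block of $\h_n$ of weight $w\le4$, where $w<p$ and $\mu$ is $e$-regular, then $[S^\la_\F:D^\mu_\F]=[S^\la_\C:D^\mu_\C]$.
\end{thrm}

Our aim is the next theorem. Its cases $w=3$ and $w=4$, in which the hypothesis reads $p\ge5$, are the main results of~\cite{low}.

\begin{thrm}\label{main}
If $\la$ and $\mu$ lie in a block of $\s_n$ of weight $w\le4$, where $w<p$, then $\adj_{\la\mu}=\delta_{\la\mu}$.
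\end{thrm}

\subsection{Row and column removal}
Let $\la$ and $\mu$ be partitions of~$n$. If $\la_1=\mu_1$, then $[W^\la:L^\mu]$ is unchanged when the first row is removed from both. If $l(\la)=l(\mu)$, the same holds for the first column. These results are due to Donkin~\cite[\S4.2(9), (15)]{donkin}.

\begin{lem}\label{removal}
Let $(\la,\mu)$ be bad. If $\la_1=\mu_1$, then removing the first rows gives a bad pair. If $l(\la)=l(\mu)$, then removing the first columns gives a bad pair.
\end{lem}
\begin{proof}
By triangularity, the $(\la,\mu)$-entry of $\A=(\D^0)^{-1}\D$ is determined by the submatrices of $\D^0$ and $\D$ indexed by the interval $\{\sigma:\la\trianglelefteq\sigma\trianglelefteq\mu\}$. All members of this interval share the row or column in question. Removing it maps the interval bijectively onto the interval between the two smaller partitions, and preserves both submatrices.
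\end{proof}

\subsection{Restriction of bad pairs}
\begin{lem}\label{restriction}
Let $\la$ and $\mu$ be partitions of~$n$, and let $j$ be a runner.
\begin{enumerate}
\item If $(\la,\mu)$ is bad, then $\epsilon_j(\mu)\le\epsilon_j(\la)$.
\item If $\epsilon_j(\la)=\epsilon_j(\mu)=k$, then $(\la,\mu)$ is bad if and only if $(\tilde E_j^k\la,\tilde E_j^k\mu)$ is bad.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k$ be the largest value of $\epsilon_j(\sigma)$ with $\adj_{\la\sigma}\ne0$, so that $k\ge\epsilon_j(\la)$. By \eqref{adj} and Theorem~\ref{branching},
\[
E_j^k[L_\C^\la]=k!\sum_{\epsilon_j(\sigma)=k}\adj_{\la\sigma}\,[L_\F^{\tilde E_j^k\sigma}]\ne0 .
\]
Hence $k=\epsilon_j(\la)$, which proves (1), and the left-hand side is $k!\,[L_\C^{\tilde E_j^k\la}]$. The partitions $\tilde E_j^k\sigma$ in the sum are distinct by Lemma~\ref{strings}, so (2) follows on comparing coefficients.
\end{proof}

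\subsection{Minimal counterexamples}
We prove Theorem~\ref{main} by contradiction. Assume that it fails for our $\F$ and~$q$, and from now on let $w$ be the least weight of a bad pair of any size. Then $w\le4$ and $w<p$. Every bad pair of weight $w$ will be called \emph{minimal}.

\begin{prop}\label{minimal}
If $(\la,\mu)$ is a minimal pair with core $\kappa$, then $\la$ is $e$-regular and $l(\la)>l(\kappa)+e$.
\end{prop}
\begin{proof}
Suppose that $\la$ is $e$-singular, and write $\la'=\rho'+e\nu$ as in \eqref{decomposition}. Then $\rho$ has weight less than~$w$, so $[L^\rho_\C]=[L^\rho_\F]$. Also $|\nu|\le w<p$, so $\chi_\nu=s_\nu$ over both fields. Theorem~\ref{steinberg} gives $[L^\la_\C]=[L^\la_\F]$, contrary to $(\la,\mu)$ being bad. Thus $\la$ is $e$-regular.

Since $\D=\D^0\A$ and all entries are non-negative,
\[
[W^\la_\F:L^\mu_\F]\ge[W^\la_\C:L^\mu_\C]+\adj_{\la\mu}>[W^\la_\C:L^\mu_\C].
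\]
So $\mu$ is $e$-singular, by \eqref{schur functor} and Theorem~\ref{hecke}. Deleting $e$ equal non-zero parts of $\mu$ leaves a partition with core~$\kappa$, whence
\[
l(\la)\ge l(\mu)\ge l(\kappa)+e .
\]
In particular, $\kappa$ has a bead at the first gap $g_1$ of~$\la$, and $\wt(g_1)\ge1$ by \eqref{bound}. If we had $l(\la)=l(\mu)$, removing the first columns would give a bad pair of weight $w-\wt(g_1)<w$, by Lemma~\ref{removal}. Hence $l(\la)>l(\mu)$.
\end{proof}

\section{Proof of James's Conjecture in weight at most 3}\label{three}
We display each minimal pair $(\la,\mu)$ with charge $l(\kappa)$, where $\kappa$ is its core. Thus \emph{$\kappa$ has a bead at every negative position and a gap at~$0$}. By \eqref{bound}, every gap $g$ of $\la$ satisfies
\begin{equation}\label{cost}
\wt(g)\ge1\ \text{ if }g<0,\qquad\qquad \wt(g)\ge2\ \text{ if }g<-e .
\end{equation}
Let $x<y<z$ be the first three gaps of~$\la$. By Proposition~\ref{minimal} and \eqref{gaps},
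\begin{equation}\label{xyz}
x<-e,\qquad y\le x+e,\qquad z\le y+e .
\end{equation}
The following proposition is the main step, for weight 4 as well as for smaller weights.

\begin{prop}\label{second gap}
Every minimal pair has $y=-e$.
\end{prop}
\begin{proof}
If $y<-e$, then $z<0$, and \eqref{cost} gives $w\ge2+2+1$, which is impossible. Suppose then that there are minimal pairs with $y>-e$. Since $x<-e$ always holds, we may choose one of them with $x$ as large as possible. We shall construct another with $x$ larger by one.

The only gap of $\la$ at a position $\le-e$ is~$x$. By \eqref{xyz} we have $-2e<x<-e$, so $x$ is not on runner~0. Hence $\la$ has a bead at every negative position of runner~0. This runner must then be the same in $\la$ as in~$\kappa$: its gaps are $0,e,2e,\dots$, and they all have weight zero.

Let $k$ be the number of beads of $\kappa$ among the positions $-1,e-1,2e-1,\dots$. Then $k\ge1$, $\varphi_0(\kappa)=k$ and $\epsilon_0(\kappa)=0$. By \eqref{difference}, $\la$ has a conormal gap on runner~0, and so $\epsilon_0(\la)=0$ by \eqref{conormal}. Lemma~\ref{restriction}(1) gives $\epsilon_0(\mu)=0$ too, and hence $\varphi_0(\la)=\varphi_0(\mu)=k$. By Lemma~\ref{strings}, there are partitions $\la^+$ and $\mu^+$ of weight~$w$, both with $\epsilon_0=k$, such that $\tilde E_0^k\la^+=\la$ and $\tilde E_0^k\mu^+=\mu$. By Lemma~\ref{restriction}(2), $(\la^+,\mu^+)$ is a minimal pair.

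To pass from $\la$ to $\la^+$ we move $k$ beads forward by one position, into gaps on runner~0. This affects only positions $\ge-1$, so $x$ is still the only gap at a position $\le-e$. In the core, the $k$ beads counted above also move to runner~0, so the first gap of the new core is at~$-1$. To restore our convention on the charge, we must therefore add 1 to all positions. The first gap of $\la^+$ is then at $x+1$, and its second gap is beyond~$-e$. This contradicts the choice of $(\la,\mu)$.
\end{proof}

\begin{example}
To illustrate the move in this proof, take $e=3$ and $\la=(3,3,2,1)$, which has empty core. Then $\la^+=(4,3,2,1)$ has core~$(1)$. We show positions $-6,\dots,5$, with charges 0 and 1 respectively; the first gap moves from $-4$ to~$-3$.
\[
\la:\quad
\begin{array}{ccc}
\bullet&\bullet&x\\ \bullet&y&\bullet\\ z&\bullet&\bullet\\ \cdot&\cdot&\cdot
\end{array}
\qquad\qquad
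\la^+:\quad
\begin{array}{ccc}
\bullet&\bullet&\bullet\\ x&\bullet&y\\ \bullet&z&\bullet\\ \cdot&\bullet&\cdot
\end{array}
\]
\end{example}

\begin{cor}\label{shape}
We have $w=4$. In every minimal pair, $\wt(x)=2$, all other gaps of $\la$ have weight at most~$1$, and $x>-2e$.
\end{cor}
\begin{proof}
By \eqref{cost}, $\wt(x)\ge2$ and $\wt(y)\ge1$. As $y=-e$, we have $z\le0$. If $z<0$, then $\wt(z)\ge1$ by \eqref{cost}. If $z=0$, then $z$ lies directly below~$y$, so $\wt(z)=\wt(y)\ge1$. Since $w\le4$, the three weights are exactly $2,1,1$, and every other gap has weight zero. Finally $x\ge y-e=-2e$, and equality would give $\wt(x)=\wt(y)$.
\end{proof}

This proves Theorem~\ref{main} for weights up to~3. For completeness we recall the consequence drawn in~\cite{low}, with the deduction given there. It is not used in Section~\ref{four}.

\begin{cor}
If $p\ge5$, then every decomposition number of a weight $3$ block of $\s_n$ is $0$ or~$1$.
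\end{cor}
\begin{proof}
By the case just proved, we may work over~$\C$. Insert the same new runner in the displays of $\la$ and~$\mu$, with its last bead preceding every gap. By~\cite[Theorem 4.5]{jm} and~\cite{vv}, this leaves $[W^\la_\C:L^\mu_\C]$ unchanged when $e$ is replaced by $e+1$. The new partitions are $(e+1)$-regular and have weight~3. By \eqref{schur functor} we now have a decomposition number of a weight~3 block of an Iwahori--Hecke algebra over~$\C$, which is at most~1 by~\cite[Theorem 1.1]{fayers3}.
\end{proof}

\section{Proof of James's Conjecture in weight 4}\label{four}
Among all minimal pairs, choose $(\la,\mu)$ of the smallest size. We keep the notation $\kappa$, $x$, $y$ of Section~\ref{three}.

\begin{prop}\label{highest}
The partition $\mu$ has no normal beads.
\end{prop}
\begin{proof}
Suppose that $\epsilon_j(\mu)>0$. If $\epsilon_j(\la)=\epsilon_j(\mu)$, then Lemmas~\ref{restriction}(2) and~\ref{strings} give a smaller bad pair of weight at most~$w$, contrary to our choice. So $\epsilon_j(\la)>\epsilon_j(\mu)$ by Lemma~\ref{restriction}(1), and $\varphi_j(\la)>\varphi_j(\mu)$ by \eqref{difference}. In particular,
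\[
\epsilon_j(\la)\ge2\qquad\text{and}\qquad\varphi_j(\la)\ge1 .
\]
By \eqref{conormal}, each conormal gap of $\la$ on runner $j$ has weight at least~2, and so equals $x$ by Corollary~\ref{shape}. Thus $x$ is on runner~$j$, and $\varphi_j(\la)=1<\epsilon_j(\la)$. Now \eqref{difference} shows that $\kappa$ has a normal bead on runner~$j$. This bead is preceded by a gap of~$\kappa$, so its position is positive. As $\kappa$ also has beads at the negative positions $x$ and $x+e$, we get $\wt(x)\ge3$ from \eqref{bound}. This contradicts Corollary~\ref{shape}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
By Proposition~\ref{highest} and Lemma~\ref{no normal}, each non-zero part of $\mu$ has multiplicity divisible by~$e$. Hence $\kappa=\varnothing$, $|\la|=|\mu|=4e$ and $\mu_1\le4$. The charge is now~0, so \eqref{gaps}, Corollary~\ref{shape} and Proposition~\ref{second gap} give
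\[
\la'_1=-x\le2e-1,\qquad\la'_2=1-y=e+1 .
\]
At least $e$ nodes of $\la$ therefore lie outside its first two columns. They cannot all lie in the third column, because $\la$ is $e$-regular. So $\la_1\ge4\ge\mu_1$, and $\la\trianglelefteq\mu$ forces $\la_1=\mu_1$. By Lemma~\ref{removal}, removing the first rows gives a smaller bad pair of weight at most~$w$. This contradicts the choice of $(\la,\mu)$, and the theorem follows.
\end{proof}

\end{document}
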